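\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Horospheres and the Yamabe invariant]
{Horospheres and the surgery constants of the Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-dimensional surgery on a compact $n$-manifold $M$, $k\leq n-3$,
cannot lower the Yamabe invariant below $\min(\sigma(M),\Lambda_{n,k})$.
Ammann, Dahl, and Humbert estimated $\Lambda_{n,k}$ in six
low-dimensional cases, using an interpolation inequality for the Yamabe
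constants of $\mH^{k+1}_c\times\mS^{n-k-1}$, results on isoperimetric
profiles, and numerical minimization. We replace all three by one
application of H\"older's inequality across a family of horospheres.
The outcome is a closed formula which improves each of the six bounds.
We also give a short proof of the interpolation inequality itself, which
does not rely on rearrangement inequalities.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $n\geq3$ put $a_n:=\frac{4(n-1)}{n-2}$ and $p_n:=\frac{2n}{n-2}$.
On a Riemannian $n$-manifold $(M,g)$ with scalar curvature $s^g$, the
Yamabe functional and the \emph{conformal Yamabe constant} are
\[
\cF^g(u):=\frac{\int_M\left(a_n|du|^2+s^gu^2\right)dv^g}{\|u\|_{L^{p_n}}^2},
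\qquad
\mu(M,g):=\inf_{u\in C_c^\infty(M)\setminus\{0\}}\cF^g(u).
\]
For the unit sphere $\mS^n$, of volume $\omega_n$, one has
$\mu(\mS^n)=n(n-1)\omega_n^{2/n}$. If $M$ is compact and without
boundary, the supremum of $\mu(M,g)$ over all metrics is the
\emph{Yamabe invariant} $\sigma(M)$. Its behaviour under surgery was
described by Ammann, Dahl, and Humbert.

\begin{theorem}[\cite{surgery}, Corollary~1.4]\label{thm.surgery}
For $0\leq k\leq n-3$ there are constants $\Lambda_{n,k}>0$ such that
$\sigma(N)\geq\min(\sigma(M),\Lambda_{n,k})$ whenever $N$ results from a
$k$-dimensional surgery on a compact $n$-manifold $M$.
\end{theorem}

These constants come from the Yamabe equation on the spaces
\[
\mM_c:=\mH^v_c\times\mS^w,\qquad v:=k+1,\quad w:=n-k-1,\quad c\in[0,1],
\]
where $\mH^v_c$ is the simply connected space form of curvature $-c^2$.
To make Theorem~\ref{thm.surgery} explicit one needs a lower bound for
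$\mu_c:=\mu(\mM_c)$ which is uniform in $c$. The earlier work closest to
ours is the following.
\begin{itemize}
\item
The product formula of \cite{product} gives such a bound for $v,w\geq3$.
This leaves out $k=1$ and $k=n-3$.
\item
Petean and Ruiz \cite{PR1,PR2} estimated $\mu_0$ for five of the missing
pairs $(n,k)$, by a comparison of isoperimetric profiles adapted to each
pair. Further estimates of this type are in \cite{RV}.
\item
In \cite{lowdim}, Ammann, Dahl, and Humbert bounded $\mu_c$ in terms of
$\mu_0$ and $\mu_1=\mu(\mS^n)$. Inserting the estimates for $\mu_0$ from
\cite{product,PR1,PR2} and minimizing numerically over $c$, they reached
the six lower bounds for $\Lambda_{n,k}$ in the third column of
Table~\ref{table}.
\end{itemize}

We prove both the six bounds and the inequality behind them. It turns
out that the former can be reached directly, in a stronger form and
without any prior knowledge of $\mu_0$.

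\begin{theorem}\label{thm.explicit}
Let $0\leq k\leq n-3$. For every $c\in[0,1]$,
\begin{equation}\label{eq.explicit}
\mu_c\geq\gamma_{n,k}\,\mu(\mS^n),
\qquad\text{where}\quad
\gamma_{n,k}:=\prod_{m=n-k}^{n-1}\left(\frac{a_n}{a_m}\right)^{m/n}.
\end{equation}
If $k\leq n-4$ or $n\leq6$, then also
$\Lambda_{n,k}\geq\gamma_{n,k}\,\mu(\mS^n)$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||l|r|r|r}
$(n,k)$ & $\gamma_{n,k}$ & \cite{lowdim} & Theorem~\ref{thm.explicit}
& $\mu(\mS^n)$\\
\hline\hline
$(4,1)$  & $(3/4)^{3/4}$ & $38.9$ & $49.6$ & $61.56$\\
$(5,1)$  & $(8/9)^{4/5}$ & $56.6$ & $71.8$ & $78.99$\\
$(5,2)$  & $(8/9)^{4/5}(2/3)^{3/5}$ & $45.1$ & $56.3$ & $78.99$\\
$(6,3)$  & $(15/16)^{5/6}(5/6)^{2/3}(5/8)^{1/2}$ & $49.9$ & $63.8$ & $96.29$\\
$(9,1)$  & $(48/49)^{8/9}$ & $109.2$ & $145.1$ & $147.87$\\
$(10,1)$ & $(63/64)^{9/10}$ & $102.6$ & $162.6$ & $165.02$
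\end{tabular}
\medskip
\caption{Lower bounds for $\Lambda_{n,k}$, with $\mu(\mS^n)$ for
comparison. All decimals are truncated.}\label{table}
\end{table}

The inequality of \cite{lowdim} is thus no longer needed for these
bounds. However, it is sharp as $c\to0$ and as $c\to1$, so it is not
contained in Theorem~\ref{thm.explicit}. We give it a separate,
self-contained proof.

\begin{theorem}[\cite{lowdim}, Theorem~4.1]\label{thm.interpol}
Let $0\leq k\leq n-3$ and $c\in(0,1)$. Then $\mu_c\geq c^{2w/n}\mu_1$ and
\[
\mu_c\geq(1-\lambda)\mu_0+\lambda c^{2w/n}\mu_1,
\qquad\text{where}\quad
\lambda:=\frac{c^2v(v-1)}{(1-c^2)w(w-1)+c^2v(v-1)}.
\]
\end{theorem}

As an application of Theorem~\ref{thm.explicit}, compact simply connected
manifolds satisfy $\sigma(M)>56.3$ in dimension $5$ and $\sigma(M)>63.8$
in dimension $6$, see Corollary~\ref{cor.top}. As in \cite{lowdim}, no
bound is obtained for $\Lambda_{n,n-3}$ when $n\geq7$.

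%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and model spaces}

The metrics of $\mR^k$, $\mS^w$, and $\mH^v_c$ are written $\xi^k$,
$\rho^w$, and $\eta^v_c$. Thus $\mM_c$ carries the metric
$G_c:=\eta^v_c+\rho^w$, of scalar curvature
\[
s_c:=w(w-1)-c^2v(v-1).
\]
Following \cite{lowdim}, we let $\cF_c^b$ denote the Yamabe functional of
$\mM_c$ with a number $b$ in place of $s_c$. It is an increasing affine
function of $b$. Laplacians are non-negative operators.

The constant $\mu(M,g)$ is conformally invariant and does not decrease
when $M$ is replaced by an open subset. A cylinder is conformal to a
twice punctured sphere, so
\begin{equation}\label{eq.cylinder}
\mu(\mR\times\mS^{m-1})\geq\mu(\mS^m)\qquad\text{for }m\geq3.
\end{equation}
By approximation, compactly supported Lipschitz functions may be used as
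test functions.

\subsection{The surgery constants}\label{sec.constants}

Only one feature of the definition of $\Lambda_{n,k}$ in
\cite[Section~3]{surgery} matters here. It is the infimum of a set of
real numbers $\mu$, for each of which there are a $c\in[0,1]$ and a
bounded non-negative function $u\in C^2(\mM_c)$ with
\begin{equation}\label{eq.yamabe}
a_n\Delta u+s_cu=\mu u^{p_n-1},\qquad 0<\|u\|_{L^{p_n}}\leq1.
\end{equation}
Such a function is positive by the maximum principle, and hence smooth.
To pass from $\mu_c$ to $\Lambda_{n,k}$ we quote the same result as
\cite{lowdim}. It plays no part in the estimates for~$\mu_c$.

\begin{theorem}[\cite{square}, Theorem~3.1]\label{thm.square}
If $2kc<n(n-k-2)$, then every bounded smooth positive solution of
\eqref{eq.yamabe} lies in $L^2(\mM_c)$.
\end{theorem}

\subsection{Strategy of proof}

The two theorems are proved independently.
\begin{itemize}
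\item
For Theorem~\ref{thm.explicit} we move one dimension from the hyperbolic
factor to the sphere. Horospheres fibre $\mM_c$ over the cylinder
$\mR\times\mS^w$. The fibres are flat for every $c$, and the base is
conformal to an open part of $\mS^{w+1}$. This lets us compare $\mM_c$
with $\mR^{v-1}\times\mS^{w+1}$, and we repeat until a cylinder is left.

Combining a fibrewise $L^2$-norm with H\"older's inequality is an idea
from \cite{product}, where it is applied to the two factors of a product.
Our estimate on the fibres is a Gagliardo--Nirenberg inequality, whose
link with Yamabe constants is due to Akutagawa, Florit, and Petean
\cite{AFP}. The computation \eqref{eq.potential} also occurs in
\cite{square}.
\item
For Theorem~\ref{thm.interpol} we keep the outline of \cite{lowdim}: a
reduction to radial functions, a comparison with each of $\mM_0$ and
$\mM_1$, and a convex combination. The comparison with $\mM_1$ is the
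scaling argument of \cite{surgery,lowdim}. In the comparison with
$\mM_0$, multiplication by an explicit function replaces the implicitly
defined squeezing map of \cite{lowdim}. The rearrangement inequalities
quoted there from \cite{Baernstein} are replaced by a direct argument
with reflections. This is the classical device of polarization, see
\cite{BT,BS}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing $\mM_c$ to $\mR^{v-1}\times\mS^{w+1}$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{prop.slice}
Let $1\leq k\leq n-3$ and $m:=n-k=w+1$. For all $c\in[0,1]$,
\[
\mu(\mH^{k+1}_c\times\mS^{m-1})\geq
\left(\frac{a_n}{a_m}\right)^{m/n}\mu(\mR^k\times\mS^m).
\]
\end{proposition}

\begin{proof}
Put $\theta:=a_n/a_m\leq1$ and $\nu:=\mu(\mR^k\times\mS^m)$. In
horospherical coordinates
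\[
\mM_c=Z\times\mR^k,\qquad Z:=\mR\times\mS^w,\qquad
G_c=dt^2+\rho^w+e^{2ct}\xi^k.
\]
The fibre $\Sigma_z$ over $z\in Z$ is isometric to $\mR^k$, with volume
element $e^{kct}dx$, and $du$ splits orthogonally as $d_Zu+d_\Sigma u$.
Given $u\in C_c^\infty(\mM_c)$ with $\|u\|_{L^{p_n}}=1$, define functions
on $Z$ by
\[
P(z):=\int_{\Sigma_z}|u|^{p_n},\qquad
E(z):=\int_{\Sigma_z}|d_\Sigma u|^2,\qquad
F(z):=\Bigl(\int_{\Sigma_z}u^2\Bigr)^{1/2}.
\]
Note that $\int_ZP=1$.

\emph{The base.} Let $f:=e^{kct/2}u$, so that $F^2=\int f^2\,dx$. Then
$F$ is Lipschitz with compact support, and the Cauchy--Schwarz inequality
gives $|dF|^2\leq\int|d_Zf|^2\,dx$ almost everywhere. Since
$f\partial_tf$ has integral zero,
\[
\int_{\mM_c}|d_Zu|^2
=\int_Z\int_{\mR^k}\Bigl|d_Zf-\frac{kc}2f\,dt\Bigr|^2dx
\geq\int_Z\Bigl(|dF|^2+\frac{k^2c^2}4F^2\Bigr).
\]
Moreover,
\begin{equation}\label{eq.potential}
s_c+\frac{a_nk^2c^2}4\geq\theta\,w(w-1).
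\end{equation}
Indeed, the left side is affine in $c^2$, equals $w(w-1)$ at $c=0$, and
equals $\frac{a_n}4(w-1)^2=\theta\,w(w-1)$ at $c=1$. As $w(w-1)$ is the
scalar curvature of $Z$, we get from \eqref{eq.cylinder} that
\begin{equation}\label{eq.base}
\begin{split}
\cF^{G_c}(u)
&\geq a_n\int_ZE+\theta\int_Z\left(a_m|dF|^2+w(w-1)F^2\right)\\
&\geq a_n\int_ZE+\theta\,\mu(\mS^m)\,\|F\|^2_{L^{p_m}(Z)}.
\end{split}
\end{equation}

\emph{The fibres.} For $\kappa>0$, the round $m$-sphere of volume
$\kappa^{-m/2}$ has scalar curvature $\kappa\,\mu(\mS^m)$. Its product
with $\Sigma_z$ is homothetic to $\mR^k\times\mS^m$, and therefore has
Yamabe constant $\nu$. Using $u|_{\Sigma_z}$ as a test function on this
product, constant along the sphere, we find
\[
\nu\,\kappa^{m/n}P(z)^{2/p_n}\leq a_nE(z)+\kappa\,\mu(\mS^m)F(z)^2.
\]
This is also true for $\kappa=0$. We are free to choose $\kappa$ for each
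fibre, and we take $\kappa=\theta P(z)^{2/m}$. Since
$\frac2n+\frac2{p_n}=1$, the left side becomes $\nu\,\theta^{m/n}P(z)$.
Integration over $Z$ gives
\[
\nu\,\theta^{m/n}\leq a_n\int_ZE+\theta\,\mu(\mS^m)\int_ZP^{2/m}F^2.
\]
By H\"older's inequality the last integral is at most
$\|F\|^2_{L^{p_m}(Z)}$. Hence \eqref{eq.base} yields
$\nu\,\theta^{m/n}\leq\cF^{G_c}(u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing $\mM_c$ to $\mM_0$ and $\mM_1$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is used only for Theorem~\ref{thm.interpol}. Let
$c\in(0,1)$, and let $r$ be the distance in $\mH^v_c$ from a fixed point
$x_0$. A function $f(x,y)$ on $\mH^v_c\times\mS^w$ is called
\emph{radial} if it depends only on $r(x)$ and $y$.

\begin{lemma}\label{lem.radial}
For every $u\in C_c^\infty(\mM_c)$ there is a compactly supported radial
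Lipschitz function $f\geq0$ with
\begin{equation}\label{eq.norms}
\|f\|_{L^2}=\|u\|_{L^2},\qquad
\|f\|_{L^{p_n}}=\|u\|_{L^{p_n}},\qquad
\|df\|_{L^2}\leq\|du\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the set of $\ell$-Lipschitz functions $f\geq0$ which vanish
for $r\geq R$ and satisfy \eqref{eq.norms}, with $\ell$ and $R$ so large
that $|u|\in K$. By the Arzel\`a--Ascoli theorem and the lower
semicontinuity of $\|df\|_{L^2}$, the set $K$ is compact in $C^0$. We
claim that a minimizer $f\in K$ of $\int rf$ is radial.

Suppose $r(x)<r(x')$. Let $\tau$ be the reflection of $\mH^v_c$
exchanging $x$ and $x'$, acting trivially on $\mS^w$, and let $H$ be the
open side of its mirror which contains $x$. Then $x_0\in H$, and so
$r<r\circ\tau$ on $H$. Set
\[
f^\tau:=\max(f,f\circ\tau)\quad\text{on }H\times\mS^w,\qquad
f^\tau:=\min(f,f\circ\tau)\quad\text{elsewhere}.
\]
The two formulas agree on the mirror, so $f^\tau$ is $\ell$-Lipschitz. It
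vanishes for $r\geq R$, because $f\geq0$ and $r<r\circ\tau$ on $H$. At
almost every pair of mirror points, passing from $f$ to $f^\tau$ either
keeps or exchanges the two values of $(f,|df|)$. Thus $f^\tau\in K$, and
\[
0\geq\int_{\mM_c}r\,(f-f^\tau)
=\int_{H\times\mS^w}(r\circ\tau-r)\,\max(f\circ\tau-f,0).
\]
It follows that $f(x,y)\geq f(x',y)$ for all $y$. By continuity this
remains true when $r(x)=r(x')$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop.ends}
Every $u\in C_c^\infty(\mM_c)\setminus\{0\}$ satisfies
\[
\cF_c^{s_0}(u)\geq\mu_0
\qquad\text{and}\qquad
\cF_c^{c^2s_1}(u)\geq c^{2w/n}\mu_1.
\]
\end{proposition}

\begin{proof}
Identify $\mH^v_c$ with $\mR^v$ by normal coordinates at $x_0$. Then
\[
dv^{G_c}=h^2\,dv^{G_0},\qquad
h:=\Bigl(\frac{\sinh cr}{cr}\Bigr)^{(v-1)/2}\geq1.
\]
The function $\log(\sinh t/t)$ is increasing for $t>0$, with second
derivative $t^{-2}-(\sinh t)^{-2}>0$. So the smooth function $h$ is
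non-decreasing and convex in $r$, which implies $\Delta^{G_0}h\leq0$.

Take $f$ from Lemma~\ref{lem.radial}. As it is radial, $|df|$ is the same
for $G_0$ and $G_c$. Integrating
$|d(hf)|^2=h^2|df|^2+\langle dh,d(hf^2)\rangle$ over $\mM_0$ gives
\[
\int_{\mM_0}|d(hf)|^2
=\int_{\mM_c}|df|^2+\int_{\mM_0}hf^2\,\Delta^{G_0}h
\leq\int_{\mM_c}|df|^2.
\]
Also $\|hf\|_{L^2(\mM_0)}=\|f\|_{L^2(\mM_c)}$, and
$\|hf\|_{L^{p_n}(\mM_0)}\geq\|f\|_{L^{p_n}(\mM_c)}$ because $h\geq1$.
Since $s_0\geq0$, we conclude that
\[
\mu_0\leq\cF_0^{s_0}(hf)\leq\cF_c^{s_0}(f)\leq\cF_c^{s_0}(u).
\]

For the second inequality consider $g:=\eta^v_c+c^{-2}\rho^w$. This
metric is isometric to $c^{-2}G_1$, so it has Yamabe constant $\mu_1$ and
scalar curvature $c^2s_1$. From $|du|_g\leq|du|_{G_c}$ and
$dv^g=c^{-w}dv^{G_c}$ we obtain
$\mu_1\leq\cF^g(u)\leq c^{-2w/n}\cF_c^{c^2s_1}(u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
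\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The explicit bounds}

\begin{proof}[Proof of Theorem~\ref{thm.explicit}]
Fix $n$. For $k=0$, inequality \eqref{eq.explicit} is
\eqref{eq.cylinder}. For $k\geq1$ it follows by induction from
Proposition~\ref{prop.slice}, since $\mR^k\times\mS^{n-k}$ is the space
$\mM_0$ belonging to the pair $(n,k-1)$.

Now let $k\leq n-4$ or $n\leq6$, and let $c$, $\mu$, $u$ be as in
Section~\ref{sec.constants}. It suffices to show that $\mu\geq\mu_c$.
Theorem~\ref{thm.square} gives $u\in L^2$ unless $(n,k,c)=(6,3,1)$, a
case dealt with in Appendix~\ref{app}. For a cut-off function $\chi$,
testing \eqref{eq.yamabe} with $\chi^2u$ leads to
\[
\mu_c\|\chi u\|^2_{L^{p_n}}
\leq\int\left(a_n|d(\chi u)|^2+s_c\chi^2u^2\right)
=\mu\int\chi^2u^{p_n}+a_n\int u^2|d\chi|^2.
\]
Letting $\chi$ increase to $1$ with $\sup|d\chi|\to0$, we get
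$0<\mu_c\leq\mu\|u\|_{L^{p_n}}^{p_n-2}$. Hence $\mu\geq\mu_c$.
\end{proof}

Table~\ref{table} is obtained by evaluating \eqref{eq.explicit}.

\subsection{The interpolation inequality}

\begin{proof}[Proof of Theorem~\ref{thm.interpol}]
We have $\lambda=(s_0-s_c)/(s_0-c^2s_1)\in[0,1]$, and therefore
$s_c=(1-\lambda)s_0+\lambda c^2s_1\geq c^2s_1$. Consequently
\[
\cF_c^{s_c}=(1-\lambda)\,\cF_c^{s_0}+\lambda\,\cF_c^{c^2s_1}
\qquad\text{and}\qquad
\cF_c^{s_c}\geq\cF_c^{c^2s_1}.
\]
Both assertions now follow from Proposition~\ref{prop.ends}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The new constants can be inserted into the bordism arguments of
\cite[Section~5]{lowdim}. We record the result in dimensions $5$ and $6$,
where the bounds found there are $45.1$ and $49.9$.

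\begin{corollary}\label{cor.top}
A compact simply connected manifold $M$ has $\sigma(M)>56.3$ if
$\dim M=5$, and $\sigma(M)>63.8$ if $\dim M=6$.
\end{corollary}

\begin{proof}
Let $n=\dim M$. We use spin bordism if $M$ is spin, and oriented bordism
otherwise. By \cite[proofs of Theorems~B and~C]{GL}, $M$ arises from any
non-empty manifold $M_0$ bordant to it by surgeries of dimension at most
$n-3$. The groups $\Omega_5^{\rm Spin}$, $\Omega_6^{\rm Spin}$, and
$\Omega_6^{\rm SO}$ vanish, while $\Omega_5^{\rm SO}\cong\mZ/2\mZ$ is
generated by ${\rm SU}(3)/{\rm SO}(3)$. So $M_0$ can be taken to be $S^n$
or ${\rm SU}(3)/{\rm SO}(3)$, and the latter has $\sigma>64$ by
\cite[Appendix~C]{lowdim}. As $\gamma_{n,k}$ decreases with $k$,
Theorems~\ref{thm.surgery} and~\ref{thm.explicit} give
$\sigma(M)\geq\min\left(\sigma(M_0),\gamma_{n,n-3}\,\mu(\mS^n)\right)$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
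\section{The case $(n,k,c)=(6,3,1)$}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that \eqref{eq.yamabe} implies $\mu\geq\mu(\mS^6)=\mu_1$ in this
case, by removing a singularity as in \cite[Appendix~B]{lowdim}. The
space $\mM_1$ is conformal to the complement of a great $3$-sphere
$\mS^3$ in $\mS^6$ \cite[Proposition~3.1]{surgery}. With $L:=5\Delta+30$,
the solution $u$ therefore corresponds to a positive function $\varphi$
with
\[
L\varphi=\mu\varphi^2\quad\text{on }\mS^6\setminus\mS^3,\qquad
0<\|\varphi\|_{L^3}\leq1.
\]
The $\varepsilon$-neighbourhood $T_\varepsilon$ of $\mS^3$ has volume
$O(\varepsilon^3)$. Choose cut-off functions $0\leq\chi_\varepsilon\leq1$
which are supported in $T_\varepsilon$, equal $1$ near $\mS^3$, and have
$C^2$-norm $O(\varepsilon^{-2})$. For $\psi\in C^\infty(\mS^6)$ the
functions $L(\chi_\varepsilon\psi)$ are then bounded in $L^{3/2}$, so
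\[
\Bigl|\int\varphi\,L(\chi_\varepsilon\psi)\Bigr|
\leq C\|\varphi\|_{L^3(T_\varepsilon)}\to0
\qquad\text{as }\varepsilon\to0.
\]
Testing the equation with $(1-\chi_\varepsilon)\psi$ now shows that it
holds on all of $\mS^6$ in the sense of distributions. Its right side is
in $L^{3/2}$, so $\varphi\in W^{2,3/2}\subset W^{1,2}$ by elliptic
regularity and the Sobolev embedding. We may thus test with $\varphi$
itself, and find
\[
\mu(\mS^6)\|\varphi\|_{L^3}^2
\leq\int\left(5|d\varphi|^2+30\varphi^2\right)
=\mu\|\varphi\|_{L^3}^3.
\]
Hence $\mu\geq\mu(\mS^6)$.

\end{document}
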